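\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\ev}[1]{[\![#1]\!]}

\title[Optimal disorder conditions for the Stochastic Heat Flow]{Optimal disorder conditions for convergence to\\ the critical 2d Stochastic Heat Flow}
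\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how heavy the disorder of a two-dimensional directed polymer can be if its partition functions are to converge, as a process, to the Critical 2d Stochastic Heat Flow. For weights $e^{\beta\omega}$, the usual exponential moments can be replaced by the bound $\bbP(\omega>t)\le e^{-ct^{2/3}}$ for large $t$, with $c>2\pi^{1/3}$. Both the exponent and the constant are optimal. For weights $1+\beta\eta$ with finite variance, a random scaling limit exists in the critical window if and only if $\kappa=\lim_{t\to\infty}(\log t)\,\bbE[\eta^2;\eta>t]$ exists and is finite. The limit is then the Stochastic Heat Flow with its parameter lowered by $\kappa$. In particular, finite variance does not suffice for universality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

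\subsection{Overview}

The directed polymer in random environment on $\Z^2$ has a phase transition when its disorder strength is of order $1/\sqrt{\log N}$, where $N$ is the polymer length \cite{CSZ17b}. Caravenna, Sun and Zygouras \cite{CSZ23} proved that, in a window around the critical point, the rescaled partition functions converge in finite dimensional distributions to a process of random measures, the \emph{Critical 2d Stochastic Heat Flow} (SHF). The limit is the same for all disorder laws that have an exponential moment.

The critical window involves only the variance of the weights. One may therefore ask whether finite variance is enough, as it is in the central limit theorem, and if not, what the right condition is. The existing proofs of convergence \cite{CSZ23,Tsa24,DHP26,Sur26} cannot address this, because they use moments of order at least four of the partition function.

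We answer the question for the two standard ways of building weights from a fixed random variable. The main tool is a bound on moments of order $2+\delta_N$, with $\delta_N\to0$, which remains valid when every moment of fixed order larger than two is infinite.

\subsection{The model}

Let $(S,\mathrm P)$ be the simple random walk on $\Z^2$ and put $q_n(x):=\mathrm P(S_n=x\,|\,S_0=0)$. For each $N$ we are given a random variable $W_N\ge0$, called the \emph{weight}, and i.i.d.\ copies $(W_N(k,z))_{k\in\N,z\in\Z^2}$ of it, with law $\bbP$. The point-to-point partition functions are
\begin{equation}\label{eq:Z}
Z_{m,n}(x,y):=\mathrm E\bigg[\prod_{m<k<n}W_N(k,S_k)\,\ind_{\{S_n=y\}}\,\bigg|\,S_m=x\bigg],\qquad 0\le m\le n .
\end{equation}
We rescale them as in \cite{CSZ23}. Let $\ev{s}:=2\lfloor s/2\rfloor$ for $s\in\R$. For $x\in\R^2$, let $\ev{x}$ be the nearest point of $\Z^2$ with even coordinate sum. Define random measures on $\R^2\times\R^2$ by
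\[
\cZ_{N;s,t}(\dd x,\dd y):=\frac N4\,Z_{\ev{Ns},\ev{Nt}}\big(\ev{\sqrt Nx},\ev{\sqrt Ny}\big)\,\dd x\,\dd y,\qquad 0\le s\le t .
\]
We write $\cZ_{N;s,t}(\phi)$ for the integral of $\phi$, and $\cZ_{N;s,t}(\varphi,\psi)$ when $\phi=\varphi\otimes\psi$.

Let $R_N:=\sum_{n\le N}q_{2n}(0)=\frac1\pi\log N+O(1)$. A sequence $\sigma_N^2$ lies in the \emph{critical window with parameter} $\vartheta\in\R$ if
\begin{equation}\label{eq:window}
\sigma_N^2=\frac1{R_N}\bigg(1+\frac{\vartheta+o(1)}{\log N}\bigg).
\end{equation}
The main theorem of \cite{CSZ23} concerns the weights $W_N=e^{\beta_N\omega-\lambda(\beta_N)}$. Here $\omega$ has mean zero and variance one, and $\lambda(\beta):=\log\bbE[e^{\beta\omega}]$ is assumed finite for some $\beta>0$. The theorem states that if $\Var W_N$ satisfies \eqref{eq:window}, then the finite dimensional distributions of $\cZ_N$ converge to those of the SHF $\sZ^\vartheta$.

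The mean of $\sZ^\vartheta$ does not depend on $\vartheta$, and we denote it by $\sZ^{-\infty}$. Thus $\sZ^{-\infty}_{s,t}(\dd x,\dd y)=\frac12g_{(t-s)/2}(y-x)\,\dd x\,\dd y$, where $g$ is the heat kernel. We shall use a stronger mode of convergence than \cite{CSZ23}.

\begin{definition}\label{def:conv}
For $\vartheta\in[-\infty,\infty)$, we write $\cZ_N\Rightarrow\sZ^\vartheta$ if the finite dimensional distributions converge and, for all $\phi\in C_c(\R^2\times\R^2)$ and $T,\eps>0$,
\begin{equation}\label{eq:tight}
\lim_{r\downarrow0}\limsup_{N\to\infty}\bbP\bigg(\sup_{\substack{s\le t\le T,\ s'\le t'\le T\\ |s-s'|\vee|t-t'|\le r}}\big|\cZ_{N;s,t}(\phi)-\cZ_{N;s',t'}(\phi)\big|>\eps\bigg)=0 .
\end{equation}
\end{definition}

After interpolation in time, this is convergence in law in the space of continuous measure-valued functions of $(s,t)$.

\subsection{Main results}

We begin with the model of \cite{CSZ23}. Let $\omega$ have mean zero and variance one, and set
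\[
c_\omega:=\liminf_{t\to\infty}\frac{-\log\bbP(\omega>t)}{t^{2/3}}\in[0,\infty].
\]
Since $\lambda(\beta)$ may be infinite, we define the normalisation and the window through truncated moments:
\begin{equation}\label{eq:trunc}
\lambda_N:=\log\bbE\big[e^{\beta_N\omega}\wedge N\big],\qquad
\sigma_N^2:=e^{-2\lambda_N}\Var\big[e^{\beta_N\omega}\wedge N\big].
\end{equation}
The weights themselves are not truncated.

\begin{theorem}[Sharp tail threshold]\label{th:exp}
\leavevmode
\begin{enumerate}
\item[(i)] Assume $c_\omega>2\pi^{1/3}$ and fix $\vartheta\in\R$. There are sequences $\beta_N\sim\sqrt{\pi/\log N}$ for which $\sigma_N^2$ in \eqref{eq:trunc} satisfies \eqref{eq:window}. For each of them, the weights $W_N=e^{\beta_N\omega-\lambda_N}$ give $\cZ_N\Rightarrow\sZ^\vartheta$.
\item[(ii)] Assume $c_\omega<2\pi^{1/3}$. Take any $\beta_N\sim\sqrt{\pi/\log N}$ and any real numbers $\lambda_N$, and let $W_N=e^{\beta_N\omega-\lambda_N}$. Then $\cZ_N\Rightarrow\sZ^\vartheta$ fails for every $\vartheta$.
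\end{enumerate}
\end{theorem}

If $\omega$ has an exponential moment, then $c_\omega=\infty$ and the truncation changes the quantities in \eqref{eq:trunc} by less than any power of $1/N$. So part (i) contains the main theorem of \cite{CSZ23}.

The second model has weights that are linear in the disorder. For it we obtain a necessary and sufficient condition, under no integrability assumption beyond finite variance.

\begin{theorem}[Finite variance disorder]\label{th:lin}
Let $\eta$ be bounded from below, with mean zero and variance one. Let $W_N=1+\sigma_N\eta$, where $\sigma_N>0$ satisfies \eqref{eq:window}, and set
\[
\kappa(t):=(\log t)\,\bbE\big[\eta^2\,\ind_{\{\eta>t\}}\big].
\]
\begin{enumerate}
\item[(i)] If $\kappa(t)\to\kappa\in[0,\infty]$ as $t\to\infty$, then $\cZ_N\Rightarrow\sZ^{\vartheta-\kappa}$.
\item[(ii)] Conversely, suppose that $\cZ_{N;s,t}(\varphi,\psi)$ converges in law to a non-constant random variable, for some $s<t$ and some nonnegative $\varphi,\psi\in C_c(\R^2)$. Then $\kappa(\cdot)$ has a finite limit at infinity.
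\end{enumerate}
In particular, $\cZ_N$ converges to $\sZ^\vartheta$, in finite dimensional distributions or as a process, if and only if
\begin{equation}\label{eq:iff}
\bbE\big[\eta^2\,\ind_{\{\eta>t\}}\big]=o\Big(\frac1{\log t}\Big)\qquad\text{as }t\to\infty .
\end{equation}
\end{theorem}

\begin{remark}[Examples]
Condition \eqref{eq:iff} holds if $\bbE[\eta^2\log^+\eta]<\infty$. Suppose next that $\bbP(\eta>t)\sim c\,t^{-2}(\log t)^{-\gamma}$, so that the variance is finite when $\gamma>1$. The limit is $\sZ^\vartheta$ for $\gamma>2$, it is $\sZ^{\vartheta-2c}$ for $\gamma=2$, and it is deterministic for $1<\gamma<2$. In all three cases the variance of $\cZ_N$ converges to that of $\sZ^\vartheta$.
\end{remark}

The convergence statements above follow from a criterion for general weights.

\begin{theorem}[Lyapunov criterion]\label{th:gen}
Let $W_N\ge0$ have mean one and variance $\sigma_N^2$ satisfying \eqref{eq:window}. Assume that, for some $a>1$,
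\begin{equation}\label{eq:L}
\bbE\big[|W_N-1|^{2+\delta_N}\big]=o(\delta_N),\qquad\text{where}\quad\delta_N:=a\,\frac{\log\log N}{\log N}.
\end{equation}
Then $\cZ_N\Rightarrow\sZ^\vartheta$. This statement is false for $a=1$.
\end{theorem}

By H\"older's inequality, \eqref{eq:L} holds whenever $\bbE[W_N^{2+\eps}]$ is bounded for some fixed $\eps>0$, or even grows like a power of $\log N$.

\begin{remark}[What remains open]
We do not treat the case $c_\omega=2\pi^{1/3}$. The proof of Theorem~\ref{th:exp}(ii) uses \eqref{eq:tight}, so it concerns convergence as a process. When $\kappa=\infty$ in Theorem~\ref{th:lin}, we do not decide whether some larger $\sigma_N$, outside the window \eqref{eq:window}, restores convergence to the SHF.
\end{remark}

\subsection{Related literature}

\subsubsection*{Convergence to the SHF}
Tsai \cite{Tsa24} characterised the SHF by axioms involving its first four moments, which had been computed in \cite{GQT21}. He also proved convergence of the mollified stochastic heat equation as a continuous process. Surendranath \cite{Sur26} did the same for continuous-time polymers in a Brownian environment.

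The most general result we know for discrete models is due to Drillick, Hou and Parekh \cite{DHP26}. It gives convergence of finite dimensional distributions for a class of linear stochastic flows, under hypotheses on their first five moments. For independent weights these require $\bbE[W_N^5]<\infty$, which for $e^{\beta\omega}$ is again an exponential moment. That work allows correlated environments and other random walks, which we do not consider.

\subsubsection*{Heavy-tailed disorder}
In dimension one, Alberts, Khanin and Quastel \cite{AKQ14} conjectured that six moments of $\omega$ suffice for the intermediate disorder limit. This was proved by Dey and Zygouras \cite{DZ16}, from whom we take the idea of normalising by a truncated moment. Theorem~\ref{th:exp} is the analogue for the critical two-dimensional model. Weights $1+\beta\eta$ with infinite variance lead to limits driven by L\'evy noise; see Berger and Lacoin \cite{BL21} and Gomez \cite{Gom26}.

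\subsubsection*{Lindeberg principle}
Replacement arguments for multilinear polynomials go back to \cite{Rot79,MOO10}. When disorder is relevant, they need only uniformly integrable squares \cite{CSZ17a}. Theorem~\ref{th:lin} shows that this is no longer true in the critical window.

A site-by-site replacement for light-tailed disorder is sketched in \cite[Section~2]{CSZ23}, and \cite{Tsa24} replaces time blocks in chronological order. Both need a higher moment bound for each of the two models being compared. Our main new step is to obtain such a bound for the heavy-tailed model from the replacement argument itself.

\subsection{Structure of the paper}
Section~\ref{sec:outline} outlines the proof. Section~\ref{sec:tools} states the results we quote and collects second moment estimates. Section~\ref{sec:gauss} proves moment bounds for Gaussian disorder, and Section~\ref{sec:compare} compares general weights with Gaussian ones. Section~\ref{sec:tight} establishes tightness. The three theorems are proved in Section~\ref{sec:main}. Appendix~\ref{app} contains the form of the Lindeberg principle that we use.

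\subsection*{Notation}
Throughout, $T\in\N$ is a fixed time horizon and $N$ is large. Constants $C,c$ do not depend on $N$ or on lattice variables, but may depend on all fixed parameters. We write $\|\cdot\|_h$ for the norm of $L^h(\bbP)$.

\section{Proof outline}\label{sec:outline}

\subsection*{A heuristic calculation}
A single site contributes about $W_N/N$ to $\cZ_N(\varphi,\psi)$, and about $N^2$ sites matter. So one expects to need $N^2\,\bbP(W_N>N)\to0$. For $W_N\approx e^{\beta_N\omega}$, this asks that $\bbP(\omega>t)\ll N^{-2}$ at $t=(\log N)^{3/2}/\sqrt\pi$. At this value of $t$ we have $N^{-2}=\exp(-2\pi^{1/3}t^{2/3})$.

For $W_N=1+\sigma_N\eta$, the values $\eta>N$ are too rare to be seen. However, they carry a fraction $\kappa(N)/\log N$ of the variance, which is the scale of the window \eqref{eq:window}.

\medskip
The proof has three ingredients. Write $p=2+\delta_N$.

\subsection*{A. Gaussian moment bounds}
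For Gaussian disorder, we show that the $p$-th moments of the point-to-point partition functions, summed over the endpoint and over the length, are $O(1/\delta_N)$. The same sum with $p=2$ is of order $(\log N)^2$, which would be too large.

\subsection*{B. A closed inequality}
We replace Gaussian weights by the given ones in order of increasing time. The error at one site factorises into a partition function with the given weights, in the past, and a Gaussian one, in the future. We apply this to the function $|x|^p$ of a plane-to-point partition function. The past factor is then of the same type as the quantity being estimated. By A and \eqref{eq:L}, the largest $p$-th moment $M$ satisfies $M\le\widetilde M+o(1)\,M$, where $\widetilde M$ is its Gaussian counterpart. A second replacement argument then gives the finite dimensional distributions.

\subsection*{C. Two-parameter martingales}
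Kolmogorov's criterion is not available, since higher moments may be infinite. Instead we use that $\cZ_{N;s,t}$ is close to a martingale in $(s,t)$. A maximal inequality then transfers continuity from the limit to the discrete model.

\section{Notation and tools}\label{sec:tools}

\subsection{Partition functions and chaos expansion}

Let $Q$ be the transition operator of the walk. For $f,g:\Z^2\to\R$ put
\[
Z_{m,n}(f,g):=\sum_{x,y}f(x)Z_{m,n}(x,y)g(y),
\]
and define $Z_{m,n}(f,y)$ and $Z_{m,n}(x,g)$ in the same way. The point-to-plane partition function is $Z_n:=Z_{0,n}(0,1)$, where $1$ is the constant function. By time reversal, $\bar Z_n(y):=\sum_xZ_{0,n}(x,y)$ has the same law as $Z_n$.

For $\varphi\in C_c(\R^2)$ and an even site $v$, let $\varphi_N(v)$ be the average of $\varphi(\cdot/\sqrt N)$ over the cell $\{x:\ev{x}=v\}$. Set $\varphi_N=0$ at odd sites. Then
\[
\cZ_{N;s,t}(\varphi,\psi)=\tfrac1N\,Z_{\ev{Ns},\ev{Nt}}(\varphi_N,\psi_N).
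\]
For weights of mean one, it is enough to check convergence of finite dimensional distributions on such products with $\varphi,\psi\ge0$. This follows from linearity, density and the boundedness of the means.

Suppose $\bbE W_N=1$ and put $\xi:=W_N-1$. Expanding the product in \eqref{eq:Z} gives, for $f,g\ge0$,
\begin{equation}\label{eq:chaos}
Z_{m,n}(f,g)=\sum_Ac_A\prod_{(k,z)\in A}\xi(k,z),\qquad c_A\ge0 .
\end{equation}
The sum runs over sets $A$ of space-time sites with distinct times in $(m,n)$. The coefficient $c_A$ is the expectation of $f(S_m)g(S_n)$ on the event that the walk visits all of $A$, summed over starting points. The terms are orthogonal in $L^2$.

\subsection{Gaussian disorder}

Given $\sigma_N^2$, let $\widetilde W_N:=e^{\beta G-\beta^2/2}$, where $G$ is standard normal and $e^{\beta^2}-1=\sigma_N^2$. A tilde always refers to these weights.

We have $\bbE[\widetilde W_N^j]=(1+\sigma_N^2)^{\binom j2}$. By inclusion--exclusion, $\bbE[\tilde\xi^{\,k}]$ is therefore the sum of $\sigma_N^{2|\Gamma|}$ over all graphs $\Gamma$ on $k$ labelled vertices with no isolated vertex, where $|\Gamma|$ is the number of edges. In particular
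\begin{equation}\label{eq:xit}
\bbE[\tilde\xi^{\,k}]\ge0\quad\text{for all }k\in\N,\qquad\|\tilde\xi\|_4\le C\sigma_N .
\end{equation}
The following theorem lists what we use about the SHF.

\begin{theorem}[\cite{CSZ23,Tsa24}]\label{th:input}
Assume \eqref{eq:window}.
\begin{enumerate}
\item[(i)] The finite dimensional distributions of $\widetilde\cZ_N$ converge to those of $\sZ^\vartheta$.
\item[(ii)] For $h\in\N$ and $\eps>0$, we have $\|\tZ_n\|_h\le Cn^\eps$ for all $1\le n\le TN$.
\item[(iii)] Fix $s<t$ and nonzero $\varphi,\psi\ge0$ in $C_c(\R^2)$. The mean and variance of $\widetilde\cZ_{N;s,t}(\varphi,\psi)$ converge to those of $\sZ^\vartheta_{s,t}(\varphi,\psi)$. The latter variance has the form $V(\vartheta)=\int e^{\vartheta r}\nu(\dd r)$, where $\nu$ is a nonzero measure on $(0,\infty)$ that does not depend on $\vartheta$.
\item[(iv)] The process $(\sZ^\vartheta_{s,t})_{0\le s\le t}$ has a version that is continuous in $(s,t)$ for the vague topology.
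\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorems 1.1 and 9.1]{CSZ23}. Part (ii) is \cite[Theorem 6.1]{CSZ23}, which is uniform over large lengths $n\le\tilde N$, applied with the test functions of \cite[Remark 6.5]{CSZ23}. We take $\tilde N=TN$, which only shifts $\vartheta$ by $\log T$, and note that bounded $n$ is trivial. Part (iii) is \cite[Theorem 1.2 and Proposition 3.6]{CSZ23}, together with the formula for the function $G_\vartheta$ given there. Part (iv) is \cite[Proposition 1.5]{Tsa24}; see \cite[Section 1.1]{BC+26} for the correspondence between the two constructions.

By (iii), $V$ is continuous and strictly increasing, and it tends to $V(-\infty):=0$ as $\vartheta\to-\infty$.

\subsection{Second moment estimates}

Let $u(t):=\sum_xq_t(x)^2=\big(4^{-t}\binom{2t}t\big)^2$, so that $\frac1{4t}\le u(t)\le\frac1{\pi t}$. It follows that
\begin{equation}\label{eq:uhat}
\hat u(\mu):=\sum_{t\ge1}e^{-\mu t}u(t)\le\frac1\pi\log\frac2\mu,\qquad0<\mu\le1 .
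\end{equation}
For weights with mean one and variance $\sigma_N^2$, orthogonality in \eqref{eq:chaos} gives
\begin{equation}\label{eq:v}
v(t):=\sum_y\bbE\big[Z_{0,t}(0,y)^2\big]=\sum_{r\ge0}\sigma_N^{2r}\,u^{*(r+1)}(t),
\end{equation}
where the $r$-th term comes from the sets with $|A|=r$. Sharper versions of the next bounds are in \cite{CSZ19}.

\begin{lemma}\label{lem:second}
Assume $\bbE W_N=1$ and \eqref{eq:window}, and fix $b\in(0,1)$. Then
\begin{equation}\label{eq:vsum}
\sum_{t\le TN}v(t)\le C(\log N)^2,\qquad\sum_{t\le n}v(t)\le C\log(2n)\quad\text{for }1\le n\le N^b .
\end{equation}
Moreover, for $n\le TN$ and $f\ge0$,
\begin{equation}\label{eq:L2}
\bbE[Z_n^2]\le C\log N,\qquad\bbE\big[Z_{0,n}(f,1)^2\big]\le\|f\|_{\ell^1}^2+CN\|f\|_{\ell^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:v}, whenever $\hat u(\mu)<\sigma_N^{-2}$ we have
\[
\sum_te^{-\mu t}v(t)=\frac{\sigma_N^{-2}\,\hat u(\mu)}{\sigma_N^{-2}-\hat u(\mu)} .
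\]
Recall that $\sigma_N^{-2}=\frac1\pi\log N+O(1)$. For $\mu=C_0/N$, with $C_0$ a large constant, the denominator is at least $1$ by \eqref{eq:uhat}. For $\mu=1/n$, with $n\le N^b$, it is at least $c\log N$. This proves \eqref{eq:vsum}.

Decomposing according to the last point of $A$ gives $\bbE[Z_n^2]=1+\sigma_N^2\sum_{t<n}v(t)\le C\log N$. Decomposing according to the first point gives
\[
\Var Z_{0,n}(f,1)=\sum_{0<k<n}\|Q^kf\|_{\ell^2}^2\,\sigma_N^2\,\bbE[Z_{n-k}^2]\le CN\|f\|_{\ell^2}^2 .\qedhere
\]
\end{proof}

\subsection{Changing the weights}

We say that a sequence $x_N\ge0$ \emph{has parameter} $\vartheta'\in[-\infty,\infty)$ if $(R_Nx_N-1)\log N\to\vartheta'$. For finite $\vartheta'$ this is \eqref{eq:window}.

\begin{lemma}\label{lem:change}
Let $(W_N,W_N')$ be nonnegative weights of mean one, sampled jointly and independently at each site. Fix $s,t,\varphi,\psi$ as in Theorem~\ref{th:input}(iii), and let $X_N,X_N'$ be the two corresponding values of $\cZ_{N;s,t}(\varphi,\psi)$.
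\begin{enumerate}
\item[(i)] We have $\bbE|X_N-X_N'|\le CN\,\bbE|W_N-W_N'|$.
\item[(ii)] If the weights are in $L^2$ and $\Cov(W_N,W_N')$ has parameter $\vartheta'$, then $\Cov(X_N,X_N')\to V(\vartheta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), telescope the product in \eqref{eq:Z} along each path. For (ii), \eqref{eq:chaos} gives
\[
\Cov(X_N,X_N')=N^{-2}\sum_{A\ne\emptyset}c_A^2\,\Cov(W_N,W_N')^{|A|}.
\]
This is the variance for Gaussian weights with $\sigma_N^2=\Cov(W_N,W_N')$. So Theorem~\ref{th:input}(iii) applies for finite $\vartheta'$, and the case $\vartheta'=-\infty$ follows by monotonicity.
\end{proof}

\section{Moment estimates for Gaussian disorder}\label{sec:gauss}

In this section we assume \eqref{eq:window}. We first pass from point-to-plane to point-to-point moments, by looking for a long time interval in which the chaos expansion collects no disorder.

\begin{lemma}\label{lem:ptp}
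For every even $h\ge2$ and every $\eps>0$,
\[
\sup_y\|\tZ_{0,t}(0,y)\|_h\le Ct^{-1+\eps}\qquad\text{for }1\le t\le TN .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps<\frac12$ and, by Theorem~\ref{th:input}(ii), that $t$ is large. By \eqref{eq:xit}, every even moment of a multilinear polynomial in $\tilde\xi$ with nonnegative coefficients is nondecreasing in each coefficient.

Let $K:=\lfloor t^\eps\rfloor$ and $\ell:=\lfloor(t-1)/K\rfloor$. For $1\le j\le K$ let $I_j:=\{(j-1)\ell+1,\dots,j\ell\}$. In the expansion \eqref{eq:chaos} of $\tZ_{0,t}(0,y)$, let $Y_j$ be the sum of the terms in which $A$ has no time in $I_j$. Let $Y_0$ be the sum of the terms in which $A$ has a time in every $I_j$. Each term appears in at least one of these sums, so monotonicity and the triangle inequality give
\begin{equation}\label{eq:split}
\|\tZ_{0,t}(0,y)\|_h\le\sum_{j=0}^K\|Y_j\|_h .
\end{equation}

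For $j\ge1$, $Y_j$ is the partition function in which the weights with time in $I_j$ are set to one. Put $m=(j-1)\ell$. Apply the Markov property at times $m$ and $m+\ell+1$, and bound the kernel between these times by $\max_xq_{\ell+1}(x)\le C/\ell$. We get $Y_j\le C\ell^{-1}UU'$, where $U,U'$ are independent and distributed as $\tZ_{m+1}$ and $\tZ_{t-m-\ell}$. For $U'$ we use time reversal. By Theorem~\ref{th:input}(ii),
\[
\sum_{j=1}^K\|Y_j\|_h\le CK\ell^{-1}t^{2\eps}\le Ct^{-1+4\eps}.
\]

Every set $A$ that contributes to $Y_0$ has $|A|\ge K$. Take $\mu=t^{\eps/2-1}$. Since $t\le TN$, \eqref{eq:uhat} gives $\sigma_N^2\hat u(\mu)\le1-\eps/4$ for large $N$. Hence
\[
\bbE[Y_0^2]\le\sum_{r\ge K}\sigma_N^{2r}u^{*(r+1)}(t)\le e^{\mu t}\,\hat u(\mu)\sum_{r\ge K}(1-\eps/4)^r\le Ce^{-ct^\eps}.
\]
By monotonicity, $\|Y_0\|_{2h-2}\le\|\tZ_t\|_{2h-2}\le Ct^\eps$. Therefore $\bbE[Y_0^h]\le\|Y_0\|_2\,\|Y_0\|_{2h-2}^{h-1}$ decays faster than any power of $t$. The lemma follows from \eqref{eq:split}, since $\eps$ is arbitrary.
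\end{proof}

From now on $a>1$ is fixed, $\delta=\delta_N$ is as in \eqref{eq:L}, and $p:=2+\delta$. Note that
\begin{equation}\label{eq:Ndelta}
N^{\delta}=(\log N)^a,\qquad\sigma_N^2=o(\delta).
\end{equation}

\begin{proposition}\label{prop:gauss}
For every $\eps>0$,
\[
\widetilde M:=\max_{1\le n\le TN}\bbE\big[\tZ_n^{\,p}\big]\le C(\log N)^{1+\eps},\qquad
\widetilde\Sigma:=\sum_{1\le t\le TN}\sum_y\bbE\big[\tZ_{0,t}(0,y)^p\big]\le\frac C\delta .
\]
\end{proposition}

\begin{proof}
By H\"older's inequality, \eqref{eq:L2} and Theorem~\ref{th:input}(ii),
\[
\bbE\big[\tZ_n^{\,p}\big]\le\bbE\big[\tZ_n^2\big]^{1-\delta/2}\,\bbE\big[\tZ_n^4\big]^{\delta/2}\le C(\log N)\,N^{\eps\delta/a}=C(\log N)^{1+\eps}.
\]

For the second bound, choose an even $h\ge6$ so large that $b:=\frac{h-4}{h-2}$ satisfies $ab^2>1$. Only $O(t^2)$ points $y$ can be reached in time $t$. Thus Lemma~\ref{lem:ptp} with $\eps=1/h$, together with $v(t)\ge u(t)\ge\frac1{4t}$, gives
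\[
\sum_y\bbE\big[\tZ_{0,t}(0,y)^h\big]\le Ct^{3-h}\le Cv(t)\,t^{4-h}.
\]
Now apply H\"older's inequality for the measure $\sum_y\bbE$, between the exponents $2$ and $h$:
\[
\sum_y\bbE\big[\tZ_{0,t}(0,y)^p\big]\le v(t)^{1-\frac\delta{h-2}}\big(Cv(t)\,t^{4-h}\big)^{\frac\delta{h-2}}\le Cv(t)\,t^{-b\delta}.
\]
Write $t^{-b\delta}=\int_t^\infty b\delta\,x^{-1-b\delta}\,\dd x$. The second bound in \eqref{eq:vsum} then yields
\[
\sum_{t\le N^b}v(t)\,t^{-b\delta}\le C\int_1^\infty b\delta\,x^{-1-b\delta}\log(2x)\,\dd x\le\frac C\delta .
\]
By the first bound in \eqref{eq:vsum}, the times $N^b<t\le TN$ contribute at most $C(\log N)^2N^{-b^2\delta}=C(\log N)^{2-ab^2}$. This is $o(1/\delta)$ because $ab^2>1$.
\end{proof}

\section{Comparison with Gaussian disorder}\label{sec:compare}

In this section $W_N$ satisfies the hypotheses of Theorem~\ref{th:gen}, and $\widetilde W_N$ is an independent Gaussian weight with the same variance. By \eqref{eq:L}, \eqref{eq:xit} and \eqref{eq:Ndelta},
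\begin{equation}\label{eq:gamma}
\gamma_N:=\bbE|\xi|^p+\bbE|\tilde\xi|^p=o(\delta).
\end{equation}
We apply Lemma~\ref{lem:lind} twice, listing the sites in order of increasing time. The derivative of a partition function with respect to the weight at $(k,y)$ involves no other weight at time $k$. So, in the hybrid family of that lemma, this derivative is a product of two independent factors. One uses $W_N$ at times before $k$, and the other uses $\widetilde W_N$ at times after $k$.

\subsection{A moment bound for general weights}

\begin{proposition}\label{prop:boot}
For large $N$ we have $M:=\max_{1\le n\le TN}\bbE[Z_n^{\,p}]\le2\widetilde M$.
\end{proposition}

\begin{proof}
The quantity $M$ is finite, because $W_N\in L^p$. Apply Lemma~\ref{lem:lind} to $\Phi=\bar Z_n(0)$ and $F(x)=|x|^p$. Since $F''(x)=p(p-1)|x|^\delta$, we can take $L=6$. The hybrid derivative at $(k,y)$, for $0<k<n$, equals $\bar Z_k(y)\,\tZ_{k,n}(y,0)$. By independence and translation invariance,
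\[
\bbE[Z_n^{\,p}]\le\bbE[\tZ_n^{\,p}]+6\gamma_N\sum_{0<k<n}\bbE[Z_k^{\,p}]\sum_y\bbE\big[\tZ_{0,n-k}(0,y)^p\big]\le\widetilde M+6\gamma_N\widetilde\Sigma\,M .
\]
By \eqref{eq:gamma} and Proposition~\ref{prop:gauss}, $\gamma_N\widetilde\Sigma\to0$. Take the maximum over $n$ and rearrange.
\end{proof}

\subsection{Finite dimensional distributions}

\begin{proposition}\label{prop:fdd}
The finite dimensional distributions of $\cZ_N$ converge to those of $\sZ^\vartheta$.
\end{proposition}

\begin{proof}
We first show that, for $f\ge0$ and $1\le k\le TN$,
\begin{equation}\label{eq:transport}
\sum_y\bbE\big[Z_{0,k}(f,y)^p\big]\le M\sum_xf(x)^p .
\end{equation}
By Jensen's inequality,
\[
Z_{0,k}(f,y)^p\le\sum_xf(x)^p\,Z_{0,k}(x,y)\,\bar Z_k(y)^{p-1}.
\]
The expectation of $Z_{0,k}(x,y)\bar Z_k(y)^{p-1}$ depends only on $y-x$. So its sum over $y$ equals its sum over $x$, which is $\bbE[Z_k^{\,p}]\le M$. This proves \eqref{eq:transport}.

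Now let $\Phi=(\cZ_{N;s_i,t_i}(\varphi_i,\psi_i))_{i\le d}$, with $t_i\le T$ and $\varphi_i,\psi_i\ge0$. Let $F:\R^d\to\R$ be bounded, with bounded derivatives up to order three. Its Hessian is bounded and Lipschitz, hence $\delta$-H\"older with a constant that does not depend on $\delta$.

Put $m_i=\ev{Ns_i}$ and $n_i=\ev{Nt_i}$. The hybrid derivative of $\Phi_i$ at $(k,y)$ vanishes unless $m_i<k<n_i$, and in that case it equals
\[
\tfrac1N\,Z_{m_i,k}(\varphi_{i,N},y)\,\tZ_{k,n_i}(y,\psi_{i,N}).
\]
The last factor has $p$-th moment at most $C\widetilde M$. By \eqref{eq:transport}, the $p$-th moments of the middle factor, summed over $y$, are at most $CNM$. There are at most $TN$ values of $k$. Lemma~\ref{lem:lind} and Propositions~\ref{prop:gauss} and~\ref{prop:boot} now give
\[
\big|\bbE F(\Phi)-\bbE F(\widetilde\Phi)\big|\le C\gamma_N\,N^{2-p}M\widetilde M\le C\delta\,(\log N)^{2+2\eps-a}.
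\]
For $2\eps<a-1$ the right side tends to zero. We conclude by Theorem~\ref{th:input}(i).
\end{proof}

\section{Tightness}\label{sec:tight}

For one-parameter martingales, it is a known principle that convergence of finite dimensional distributions to a continuous limit improves to uniform convergence; see Aldous \cite{Ald89}. We need a two-parameter version.

\begin{proposition}\label{prop:tight}
Let $W_N\ge0$ have mean one and variance satisfying \eqref{eq:window}. Suppose that the finite dimensional distributions of $\cZ_N$ converge to those of $\sZ^{\vartheta'}$, for some $\vartheta'\in[-\infty,\infty)$. Then $\cZ_N\Rightarrow\sZ^{\vartheta'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a maximal bound.} Let $\cF_{m,n}$ be generated by the weights with time in $(m,n)$. By independence, conditioning on $\cF_{m,n}$ amounts to conditioning first on $\cF_{0,n}$ and then on $\cF_{m,\infty}$. Two applications of Doob's inequality therefore give Cairoli's inequality \cite{Cai70}: for $Y\ge0$ and $r>1$,
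\begin{equation}\label{eq:cairoli}
\Big\|\max_{m\le n}\bbE[Y\,|\,\cF_{m,n}]\Big\|_r\le\Big(\frac r{r-1}\Big)^2\|Y\|_r .
\end{equation}
Since the weights have mean one, for $m'\le m\le n\le n'$ we have
\begin{equation}\label{eq:mart}
\bbE\big[Z_{m',n'}(f,g)\,\big|\,\cF_{m,n}\big]=Z_{m,n}(Q^{m-m'}f,\,Q^{n'-n}g).
\end{equation}

Let $w_N(x):=e^{-|x|/\sqrt N}$ and $H_N:=\frac1N\max_{m\le n\le TN}Z_{m,n}(w_N,1)$. By Jensen's inequality, $Q^mw_N\ge e^{-\sqrt T}w_N$ for $m\le TN$. So \eqref{eq:mart} shows that
\[
Z_{m,n}(w_N,1)\le e^{\sqrt T}\,\bbE\big[Z_{0,TN}(w_N,1)\,\big|\,\cF_{m,n}\big].
\]
With \eqref{eq:cairoli} and \eqref{eq:L2}, this gives
\begin{equation}\label{eq:H}
\|H_N\|_2\le C .
\end{equation}
If $\phi$ is supported in a fixed compact set, then $|\cZ_{N;s,t}(\phi)|\le C\|\phi\|_\infty H_N$ for all $s\le t\le T$. By density, it is therefore enough to prove \eqref{eq:tight} for $X_N(s,t):=\cZ_{N;s,t}(\varphi,\psi)$.

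\emph{Step 2: oscillation on a grid.} Fix $K\in\N$ and consider the grid of points $(i/K,j/K)$ with $0\le i\le j\le TK$. Let $D_{N,K}$ be the largest difference between the values of $X_N$ at two grid points at sup-distance at most $3/K$. We have $D_{N,K}\le CH_N$, so $D_{N,K}$ is bounded in $L^2$, uniformly in $N$ and $K$.

As $N\to\infty$, $D_{N,K}$ converges in law to the corresponding quantity for $\sZ^{\vartheta'}$. By Theorem~\ref{th:input}(iv), that quantity tends to zero almost surely as $K\to\infty$. By uniform integrability,
\begin{equation}\label{eq:D}
\lim_{K\to\infty}\limsup_{N\to\infty}\|D_{N,K}\|_{3/2}=0 .
\end{equation}

\emph{Step 3: from the grid to all times.} Given $s\le t\le T$, choose a grid point $(s_-,t_+)$ with $0\le s-s_-\le1/K$ and $0\le t_+-t\le1/K$. If $t_+-s_-\ge2/K$, set $(s',t'):=(s_-+\frac1K,\,t_+-\frac1K)$. Otherwise set $(s',t'):=(s_-,s_-)$. In both cases $X_N(s',t')$ is measurable with respect to $\cF:=\cF_{\ev{Ns},\ev{Nt}}$. Hence
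\[
\big|\bbE[X_N(s_-,t_+)\,|\,\cF]-X_N(s',t')\big|\le\bbE[D_{N,K}\,|\,\cF].
\]

Let $\operatorname{osc}_\varphi$ be the modulus of continuity of $\varphi$. Since $\varphi$ has compact support, for every even site $z$ we have
\[
|\varphi_N(x+z)-\varphi_N(x)|\le C\operatorname{osc}_\varphi\big(|z|/\sqrt N\big)\,e^{|z|/\sqrt N}\,w_N(x).
\]
Take $z=S_i$ and use the Gaussian tail bound for the walk. This gives numbers $\eps_K\to0$ such that $|Q^i\varphi_N-\varphi_N|\le\eps_Kw_N$ for all $N\ge K$ and all even $i\le N/K+2$. The same holds for $\psi$. By \eqref{eq:mart},
\[
\big|X_N(s,t)-\bbE[X_N(s_-,t_+)\,|\,\cF]\big|\le C\eps_KH_N .
\]
Combining the two estimates with \eqref{eq:cairoli} and \eqref{eq:H}, we obtain
\[
\Big\|\sup_{s\le t\le T}|X_N(s,t)-X_N(s',t')|\Big\|_{3/2}\le9\,\|D_{N,K}\|_{3/2}+C\eps_K .
\]
If two points are at distance at most $1/K$, their associated grid points are at distance at most $3/K$. So \eqref{eq:tight} follows from \eqref{eq:D}.
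\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{th:gen}}

Convergence follows from Propositions~\ref{prop:fdd} and~\ref{prop:tight}. The result also holds along subsequences, since missing indices can be filled in with Gaussian weights.

We now give a counterexample for $a=1$. Let $B$ be a Bernoulli variable with mean $\pi_N:=\sigma_N^2/(N^2\log N)$, and let $\zeta$ be an independent uniform sign. Set
\[
W_N':=1+\zeta\sqrt{\sigma_N^2-N^2\pi_N(1-\pi_N)},\qquad W_N:=W_N'+N(B-\pi_N).
\]
For large $N$, the weight $W_N$ is positive, with mean one and variance $\sigma_N^2$. For $a=1$ we have $N^{\delta}=\log N$, so
\[
\bbE|W_N-1|^{2+\delta}\le C\big(\sigma_N^2+N^{2+\delta}\pi_N\big)\le C\sigma_N^2=o(\delta).
\]
On the other hand, $W_N'$ satisfies \eqref{eq:L} for every $a>1$, and its variance has parameter $\vartheta-1$. Also $\bbE|W_N-W_N'|\le2N\pi_N=o(1/N)$. By Lemma~\ref{lem:change}(i), the finite dimensional distributions of $\cZ_N$ converge to those of $\sZ^{\vartheta-1}$. These differ from those of $\sZ^\vartheta$, because $V$ is strictly increasing. \qed

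\subsection{Proof of Theorem~\ref{th:lin}}

Put $\rho(t):=\bbE[\eta^2\ind_{\{\eta>t\}}]$. For $b\in(0,1]$ define
\[
m_b:=\bbE\big[\eta\ind_{\{\eta>N^b\}}\big]\le N^{-b},\qquad\eta_b:=\eta\ind_{\{\eta\le N^b\}}+m_b .
\]
Then $\eta_b$ has mean zero, and $1+\sigma_N\eta_b\ge0$ for large $N$. Let $\cZ^b_N$ be the model with these weights.

Since $\sigma_N\bbE|\eta-\eta_1|\le2\sigma_N/N=o(1/N)$, Lemma~\ref{lem:change}(i) shows that $\cZ_N$ and $\cZ_N^1$ have the same limits in finite dimensional distributions. Next, both $\bbE[\eta_b^2]$ and $\bbE[\eta_b\eta_1]$ equal $1-\rho(N^b)+O(N^{-2b})$. Consequently
\begin{equation}\label{eq:param}
\sigma_N^2\bbE[\eta_b^2]\ \text{ and }\ \sigma_N^2\bbE[\eta_b\eta_1]\ \text{ are both equal to }\ \frac1{R_N}\bigg(1+\frac{\vartheta-\kappa(N^b)/b+o(1)}{\log N}\bigg).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\text{if $\kappa(\cdot)$ is bounded at infinity and $b<1$, then $1+\sigma_N\eta_b$ satisfies \eqref{eq:L}.}
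\end{equation}
Choose $a\in(1,1/b)$. We have $\rho\le1$ everywhere, and $\rho(e^x)\le C/x\le C\delta$ for $x\ge1/\delta$. Hence
\[
\bbE\big[\eta^{2+\delta}\ind_{\{1<\eta\le N^b\}}\big]\le1+\int_0^{b\log N}\delta e^{\delta x}\rho(e^x)\,\dd x\le e+C\delta N^{b\delta}.
\]
The last term is $C\delta(\log N)^{ab}$, which tends to zero. Since $\eta$ is bounded from below, we get $\bbE|\eta_b|^{2+\delta}\le C$. So $\bbE|\sigma_N\eta_b|^{2+\delta}\le C\sigma_N^2=o(\delta)$, which proves \eqref{eq:claim}.

\medskip\noindent\emph{Proof of (i).}
By Proposition~\ref{prop:tight}, it is enough to identify the limiting finite dimensional distributions of $\cZ_N^1$. If $\kappa=\infty$, then \eqref{eq:param} and Lemma~\ref{lem:change}(ii) show that the variances tend to zero. So the limit is the mean $\sZ^{-\infty}$.

Suppose $\kappa<\infty$ and fix $b<1$. Let $\widehat\cZ^b_N$ be the model with weights $1+\alpha_N\sigma_N\eta_b$, where $\alpha_N:=(\bbE[\eta_1^2]/\bbE[\eta_b^2])^{1/2}\to1$. By \eqref{eq:param}, the variance of these weights has parameter $\vartheta-\kappa$. Their covariance with $1+\sigma_N\eta_1$ has parameter $\vartheta-\frac\kappa2-\frac\kappa{2b}$.

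By \eqref{eq:claim} and Theorem~\ref{th:gen}, $\widehat\cZ_N^b\Rightarrow\sZ^{\vartheta-\kappa}$. By Lemma~\ref{lem:change}(ii),
\[
\lim_{N\to\infty}\big\|\cZ^1_{N;s,t}(\varphi,\psi)-\widehat\cZ^b_{N;s,t}(\varphi,\psi)\big\|_2^2=2V(\vartheta-\kappa)-2V\Big(\vartheta-\frac\kappa2-\frac\kappa{2b}\Big).
\]
The right side tends to zero as $b\uparrow1$, and (i) follows.

\medskip\noindent\emph{Proof of (ii).}
Let $\kappa_-\le\kappa_+$ be the lower and upper limits of $\kappa(\cdot)$ at infinity. Since $\rho$ is monotone, they are also the lower and upper limits of $\kappa(N^b)$ along integers $N$, for each $b$. Write $X_N^b:=\cZ^b_{N;s,t}(\varphi,\psi)$.

By assumption, $X_N^1$ converges in law to a non-constant variable $X$. The sequence $X_N^1$ is bounded in $L^2$, so its means converge to $\bbE X$. Fatou's lemma, along a subsequence with $\kappa(N)\to\kappa_+$, gives
\begin{equation}\label{eq:upper}
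0<\Var X\le V(\vartheta-\kappa_+).
\end{equation}
In particular $\kappa_+<\infty$.

Now fix $b<1$ and put $\vartheta':=\vartheta-\kappa_-/b$. Take a subsequence along which $\kappa(N^b)\to\kappa_-$ and $(X_N^1,X_N^b)$ converges in law to a pair $(X,X')$. By \eqref{eq:param}, \eqref{eq:claim} and Theorem~\ref{th:gen}, $X'$ has the law of $\sZ_{s,t}^{\vartheta'}(\varphi,\psi)$.

By Lemma~\ref{lem:change}(ii), $\Var X_N^b\to V(\vartheta')=\Var X'$. Hence the squares $(X_N^b)^2$ are uniformly integrable, and so are the products $X_N^1X_N^b$. Using \eqref{eq:param} again, we obtain $\Cov(X,X')=V(\vartheta')=\Var X'$. The Cauchy--Schwarz inequality gives $\Var X\ge V(\vartheta')$. Comparing with \eqref{eq:upper}, we get $\kappa_+\le\kappa_-/b$. Letting $b\uparrow1$ proves (ii).

The last assertion of the theorem follows from (i) and (ii), because $V$ is strictly increasing. \qed

\subsection{Proof of Theorem~\ref{th:exp}(i)}

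Since $c_\omega>2\pi^{1/3}$, there is $c_*>2$ with the following property. For large $N$, and for all $\beta$ such that $\beta\sqrt{\log N}$ lies in a small fixed neighbourhood of $\sqrt\pi$,
\begin{equation}\label{eq:tail}
\bbP(\beta\omega>x)\le\exp\big(-c_*\,x^{2/3}(\log N)^{1/3}\big)\qquad\text{for all }x\ge1 .
\end{equation}

\emph{Step 1: the truncated weights.} Let $Y:=e^{\beta\omega}\wedge N$. For $1\le x\le\log N$ we have $x\le x^{2/3}(\log N)^{1/3}$. So, for any fixed $r\in(2,c_*)$,
\[
\bbE\big[Y^r\ind_{\{\beta\omega>1\}}\big]\le e^r\,\bbP(\beta\omega>1)+r\int_1^{\log N}e^{rx}\,\bbP(\beta\omega>x)\,\dd x\le C(\log N)\,e^{-(c_*-r)(\log N)^{1/3}}.
\]
This is $o(\beta^2)$. On the event $\{\beta\omega\le1\}$ we have $|Y-1|\le2\min\{1,\beta|\omega|\}$. It follows that $\bbE|Y-1|^r\le C\beta^2$ and, by dominated convergence, that $(Y-1)/\beta\to\omega$ in $L^2$.

Hence $\bbE Y=1+o(\beta)$ and $\Var(Y/\bbE Y)\sim\beta^2$, uniformly for $\beta$ as above. By continuity in $\beta$, there is $\beta_N\sim\sqrt{\pi/\log N}$ for which \eqref{eq:window} holds.

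For any such $\beta_N$, the weights $W_N':=e^{-\lambda_N}(e^{\beta_N\omega}\wedge N)$ have mean one. Their centred moments of orders $2$ and $r$ are $O(1/\log N)$, so they satisfy \eqref{eq:L}. By Theorem~\ref{th:gen}, the corresponding model satisfies $\cZ_N'\Rightarrow\sZ^\vartheta$.

\emph{Step 2: removing the truncation.} Let $W_N'':=e^{-\lambda_N}(e^{\beta_N\omega}\wedge N^2)$, with model $\cZ_N''$. By concavity, $1+x\le2x^{2/3}$ for $x\in[1,2]$. So \eqref{eq:tail} gives
\[
\bbE W_N''-1\le C\log N\int_1^2N^{x-c_*x^{2/3}}\,\dd x\le C(\log N)\,N^{1-c_*}=o(1/N).
\]

Fix $\phi\in C_c(\R^2\times\R^2)$ and $0<\eps<(c_*-2)/2$. The variables $\cZ_{N;s,t}(\phi)$ with $t\le T$ involve $O(N^3)$ sites. By \eqref{eq:tail}, and since $2^{2/3}c_*>3$, with probability tending to one none of these sites has $e^{\beta_N\omega}>N^2$.

The cylinder $\{(k,z):k\le TN,\ |z|\le N^{1/2+\eps}\}$ contains $O(N^{2+2\eps})$ sites, and $\bbP(e^{\beta_N\omega}>N)\le N^{-c_*}$. So, with probability tending to one, none of its sites has $e^{\beta_N\omega}>N$.

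On these two events, $|\cZ_{N;s,t}(\phi)-\cZ'_{N;s,t}(\phi)|$ is at most the contribution to $\cZ''_{N;s,t}(|\phi|)$ of the paths that leave the cylinder. The expectation of this contribution is at most
\[
C\,(\bbE W_N'')^{TN}e^{-cN^{2\eps}}\le Ce^{-cN^{2\eps}}.
\]
There are only $O(N^2)$ pairs $(\ev{Ns},\ev{Nt})$. Hence $\sup_{s\le t\le T}|\cZ_{N;s,t}(\phi)-\cZ'_{N;s,t}(\phi)|\to0$ in probability, and $\cZ_N\Rightarrow\sZ^\vartheta$. \qed

\subsection{Proof of Theorem~\ref{th:exp}(ii)}

Assume that $\cZ_N\Rightarrow\sZ^\vartheta$ for some $\vartheta$. We show that $c_\omega\ge2\pi^{1/3}$. Fix a nonnegative $\varphi\in C_c(\R^2)$ that equals one on $\{|x|\le3\}$.

\emph{Step 1: large weights are rare.} For odd $k<N$ and an odd site $y$ with $|y|\le\sqrt N$, the paths through $(k,y)$ give
\[
\cZ_{N;\frac{k-1}N,\frac{k+1}N}(\varphi,\varphi)\ge\frac{W_N(k,y)}N .
\]
By Definition~\ref{def:conv}, the supremum of $\cZ_{N;s,t}(\varphi,\varphi)$ over $s\le t\le1$ is tight. So there is a constant $\Lambda\ge1$ such that, with probability at least $\frac12$, none of these weights exceeds $\Lambda N$. They are independent and there are at least $cN^2$ of them. Therefore
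\begin{equation}\label{eq:rare}
\bbP(W_N>\Lambda N)\le CN^{-2}.
\end{equation}

\emph{Step 2: the normalisation is small.} We claim that $\limsup\lambda_N/\log N\le0$. Suppose instead that $\lambda_N\ge2\eps\log N$ along a subsequence, for some $\eps\in(0,1)$. Call a site \emph{large} if its weight exceeds $N^{-\eps}$. This has probability $\pi_N\le\bbP(\beta_N\omega>\eps\log N)$, which tends to zero.

Put $m:=2\lceil\log N\rceil$. At most $CN4^m$ paths contribute to $\cZ_{N;0,m/N}(\varphi,\varphi)$, and together they visit $O(mN)$ sites. By \eqref{eq:rare}, with probability tending to one all these sites have weight at most $\Lambda N$. The probability that one of the paths visits at least $\eps m/4$ large sites is at most $CN8^m\pi_N^{\eps m/4}$, which also tends to zero.

So, with probability tending to one, the product of the weights along every path is at most $(\Lambda N)^{\eps m/4}N^{-\eps m/2}$. Hence $\cZ_{N;0,m/N}(\varphi,\varphi)\to0$ in probability. This contradicts \eqref{eq:tight}, because $\cZ_{N;0,0}(\varphi,\varphi)\to\frac12\int\varphi^2>0$.

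\emph{Step 3: conclusion.} Fix $\eps>0$ and let $t_N:=(1+\eps)(\log N)^{3/2}/\sqrt\pi$. By Step 2, for large $N$ the event $\{\omega>t_N\}$ implies $W_N>\Lambda N$. Thus \eqref{eq:rare} gives
\[
\bbP(\omega>t_N)\le CN^{-2}=C\exp\big(-2\pi^{1/3}(1+\eps)^{-2/3}\,t_N^{2/3}\big).
\]
Since $t_{N+1}/t_N\to1$, we get $c_\omega\ge2\pi^{1/3}(1+\eps)^{-2/3}$. Let $\eps\downarrow0$. \qed

\appendix

\section{Lindeberg principle with H\"older test functions}\label{app}

The following is the classical replacement argument, as in \cite{Rot79,MOO10}. We include it because we need unbounded test functions and a constant that is uniform in $\delta$.

\begin{lemma}\label{lem:lind}
Let $\delta\in(0,1]$ and $p=2+\delta$. Let $\xi_1,\dots,\xi_J,\tilde\xi_1,\dots,\tilde\xi_J$ be independent centred variables in $L^p$, with $\bbE[\xi_i^2]=\bbE[\tilde\xi_i^2]$ for each $i$. Let $\Phi:\R^J\to\R^d$ be affine in each coordinate. Let $F\in C^2(\R^d)$ satisfy $\|D^2F(x)-D^2F(y)\|\le L|x-y|^\delta$ for all $x,y$. Then
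\[
\big|\bbE F(\Phi(\xi))-\bbE F(\Phi(\tilde\xi))\big|\le L\sum_{i=1}^J\big(\bbE|\xi_i|^p+\bbE|\tilde\xi_i|^p\big)\,\bbE\big|\partial_i\Phi(\xi^{(i)})\big|^p,
\]
where $\xi^{(i)}:=(\xi_1,\dots,\xi_{i-1},0,\tilde\xi_{i+1},\dots,\tilde\xi_J)$ is the hybrid family.
\end{lemma}

\begin{proof}
Put $U_i:=\Phi(\xi^{(i)})$ and $D_i:=\partial_i\Phi(\xi^{(i)})$. These variables are in $L^p$, and the pair $(U_i,D_i)$ is independent of $(\xi_i,\tilde\xi_i)$. The difference to be bounded telescopes into
\[
\sum_{i=1}^J\bbE\big[F(U_i+\xi_iD_i)-F(U_i+\tilde\xi_iD_i)\big].
\]
Expand both terms to second order around $U_i$. All terms are integrable, because the $j$-th derivative of $F$ is $O(1+|x|^{p-j})$ for $j\le2$. The two Taylor polynomials have the same expectation, since the first two moments agree. The two remainders are at most $L|\xi_iD_i|^p$ and $L|\tilde\xi_iD_i|^p$. Take expectations and use independence.
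\end{proof}

\begin{thebibliography}{CSZ17b}

\bibitem[AKQ14]{AKQ14}
T. Alberts, K. Khanin, J. Quastel.
The intermediate disorder regime for directed polymers in dimension $1+1$.
\emph{Ann. Probab.} 42, 1212--1256, 2014.

\bibitem[Ald89]{Ald89}
D. Aldous.
Stopping times and tightness. II.
\emph{Ann. Probab.} 17, 586--595, 1989.

\bibitem[BC+26]{BC+26}
Q. Berger, F. Caravenna, J. Clark, A. Dunlap, Y. Gu, Z. Liu, S. Nakajima, R. Sun, L.-C. Tsai, Z. Xie, N. Zygouras.
The Critical 2D KPZ Process.
arXiv:2610.31614, 2026.

\bibitem[BL21]{BL21}
Q. Berger, H. Lacoin.
The scaling limit of the directed polymer with power-law tail disorder.
\emph{Comm. Math. Phys.} 386, 1051--1105, 2021.

\bibitem[Cai70]{Cai70}
R. Cairoli.
Une in\'egalit\'e pour martingales \`a indices multiples et ses applications.
\emph{S\'eminaire de Probabilit\'es IV}, Lecture Notes in Mathematics 124, 1--27, Springer, 1970.

\bibitem[CSZ17a]{CSZ17a}
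F. Caravenna, R. Sun, N. Zygouras.
Polynomial chaos and scaling limits of disordered systems.
\emph{J. Eur. Math. Soc.} 19, 1--65, 2017.

\bibitem[CSZ17b]{CSZ17b}
F. Caravenna, R. Sun, N. Zygouras.
Universality in marginally relevant disordered systems.
\emph{Ann. Appl. Probab.} 27, 3050--3112, 2017.

\bibitem[CSZ19]{CSZ19}
F. Caravenna, R. Sun, N. Zygouras.
The Dickman subordinator, renewal theorems, and disordered systems.
\emph{Electron. J. Probab.} 24, paper no.~101, 2019.

\bibitem[CSZ23]{CSZ23}
F. Caravenna, R. Sun, N. Zygouras.
The critical 2d Stochastic Heat Flow.
\emph{Invent. Math.} 233, 325--460, 2023.

\bibitem[DZ16]{DZ16}
P. S. Dey, N. Zygouras.
High temperature limits for $(1+1)$-dimensional directed polymer with heavy-tailed disorder.
\emph{Ann. Probab.} 44, 4006--4048, 2016.

\bibitem[DHP26]{DHP26}
H. Drillick, J. Hou, S. Parekh.
A universality result for the critical 2d stochastic heat flow.
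arXiv:2609.15832, 2026.

\bibitem[Gom26]{Gom26}
G. Gomez.
Disordered systems and (subcritical) polynomial chaos with heavy-tail disorder.
arXiv:2602.04429, 2026.

\bibitem[GQT21]{GQT21}
Y. Gu, J. Quastel, L.-C. Tsai.
Moments of the 2D SHE at criticality.
\emph{Probab. Math. Phys.} 2, 179--219, 2021.

\bibitem[MOO10]{MOO10}
E. Mossel, R. O'Donnell, K. Oleszkiewicz.
Noise stability of functions with low influences: invariance and optimality.
\emph{Ann. of Math.} 171, 295--341, 2010.

\bibitem[Rot79]{Rot79}
V. I. Rotar.
Limit theorems for polylinear forms.
\emph{J. Multivariate Anal.} 9, 511--530, 1979.

\bibitem[Sur26]{Sur26}
S. Surendranath.
Continuous-time directed polymers to the Critical SHF via moments.
arXiv:2608.11603, 2026.

\bibitem[Tsa24]{Tsa24}
L.-C. Tsai.
Stochastic heat flow by moments.
arXiv:2410.14657, 2024.

\end{thebibliography}

\end{document}
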